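\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[textwidth=16cm,textheight=22cm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{The hypergraph Erd\H{o}s--Rogers problem for $f^{(k)}_{k+1,s}(N)$ and $f^{(k)}_{k+2,s}(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Erd\H{o}s--Rogers function $f^{(k)}_{t,s}(N)$ is the size of the largest $K_t^{(k)}$-free vertex set guaranteed in a $K_s^{(k)}$-free $k$-graph on $N$ vertices. For $k\ge4$, the number of iterated logarithms in its growth rate had been determined only in cases with $t\le k+1$. We determine it for $t=k+2$ and large $s$, by proving that $f^{(k)}_{k+2,s}(N)=(\log_{(k-2)}N)^{\Theta(1)}$ for all $k\ge4$ and $s\ge k+332$. We also prove that $f^{(k)}_{k+1,s}(N)=O(\log_{(k-2)}N)$ for $s\ge k+204$. For $k=4$ the last bound holds for all $s\ge27$, and improves the bound $O((\log\log N)^{11})$ of Du, Hu, Liu and Wang.
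\end{abstract}

\section{Introduction}

A $k$-graph is a family of $k$-element subsets of a vertex set, and $K_s^{(k)}$ denotes the complete $k$-graph of order $s$. Write $\alpha_t(H)$ for the largest size of a vertex set of a $k$-graph $H$ that spans no $K_t^{(k)}$. For fixed $k\le t<s$, the Erd\H{o}s--Rogers function \cite{ERo} is
\[
f^{(k)}_{t,s}(N)=\min\{\alpha_t(H): H\text{ is a $K_s^{(k)}$-free $k$-graph on $N$ vertices}\}.
\]
It is nonincreasing in $s$ and nondecreasing in $t$ and $N$. Logarithms have base $2$, and $\log_{(i)}$ is the $i$-fold iterated logarithm.

For graphs this function grows polynomially, and Morris, Sahasrabudhe and Verstra\"ete \cite{MSV} recently found its order of magnitude when $s=t+1$. For $k\ge3$, the Erd\H{o}s--Rado bound \cite{ERa} on off-diagonal Ramsey numbers gives
\begin{equation}\label{lower}
f^{(k)}_{t,s}(N)\ge f^{(k)}_{k,s}(N)\ge(\log_{(k-2)}N)^{\Omega(1)},
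\end{equation}
while Dudek and Mubayi \cite{DM} proved that $f^{(k)}_{t,t+1}(N)=O((\log N)^{1/(k-2)})$. When $k\ge4$, these bounds differ even in the number of logarithms. The problem of closing this gap goes back to \cite{DM} and to Conlon, Fox and Sudakov \cite{CFS2}. The case $t=k$ is the off-diagonal Ramsey problem, where \eqref{lower} is now known to have the right form for every $s$ \cite{DHLW2}. For the next case, Mubayi and Suk made the following prediction.

\begin{conjecture}[Mubayi and Suk \cite{MS1}]\label{conj}
If $k\ge4$ and $s\ge k+2$, then $f^{(k)}_{k+1,s}(N)=(\log_{(k-2)}N)^{\Theta(1)}$.
\end{conjecture}

They proved the upper bound $O(\log_{(k-13)}N)$ for $k\ge14$. For $k\ge5$, this was improved to $O(\log_{(k-3)}N)$ by Fan, Hu, Lin and Lu \cite{FHLL}, and then to $(\log_{(k-3)}N)^{o(1)}$ by Lin and Niu \cite{LN}. Du, Hu, Liu and Wang \cite{DHLW1} proved the conjecture for $s\ge k+7$, starting from the estimate
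\[
f^{(4)}_{5,11}(N)=O((\log\log N)^{11}).
\]
Their stepping-up lemma doubles the exponent with each increase in uniformity. For $t\ge k+2$ and $k\ge4$, we know of no value of $s$ for which \eqref{lower} had been matched. For instance, the best upper bound on $f^{(4)}_{6,s}(N)$ was $\exp(O(\log_{(2)}N/\log_{(3)}N))$, due to Lin and Niu \cite{LN}.

We match \eqref{lower} for $t=k+2$ and large $s$. For $t=k+1$ and large $s$, we lower the exponent to $1$ in every uniformity. The bounds for $4$-graphs are as follows.

\begin{theorem}\label{main}
Let $\ell=\log\log N$. Then
\begin{enumerate}
\item[\rm(a)] $f^{(4)}_{5,27}(N)=O(\ell)$ and $f^{(4)}_{6,43}(N)=O(\ell^5)$;
\item[\rm(b)] $f^{(4)}_{5,71}(N)=O(\ell/\log\ell)$ and $f^{(4)}_{6,253}(N)=O((\ell/\log\ell)^2)$.
\end{enumerate}
\end{theorem}

Our second result carries any such bound to higher uniformities at the cost of a constant factor.

\begin{theorem}\label{step}
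For every $k\ge5$ there is a constant $C_k$ such that, for $t\in\{5,6\}$, $s\ge8$ and all large $N$,
\[
f^{(k)}_{k+t-4,\;k+8s-12}(N)\le C_k\,f^{(4)}_{t,s}\big(\lceil\log_{(k-4)}N\rceil\big).
\]
\end{theorem}

Together with \eqref{lower}, the two theorems have the following consequence.

\begin{corollary}\label{cor}
Fix $k\ge4$ and $s$, and let $\ell=\log_{(k-2)}N$.
\begin{enumerate}
\item[\rm(a)] If $s\ge k+332$, then $f^{(k)}_{k+2,s}(N)=\ell^{\Theta(1)}$. If $s\ge k+2012$, then $f^{(k)}_{k+2,s}(N)=O((\ell/\log\ell)^2)$.
\item[\rm(b)] If $s\ge k+204$, then $f^{(k)}_{k+1,s}(N)=O(\ell)$. If $s\ge k+556$, then $f^{(k)}_{k+1,s}(N)=O(\ell/\log\ell)$.
\end{enumerate}
\end{corollary}

These results solve only part of the general problem. They do not cover $t\ge k+3$, small values of $s$ for $t=k+2$, or the remaining cases $s\le k+6$ of Conjecture~\ref{conj}. They also leave the exact exponents of $\ell$ undetermined.

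\section{Properties of the stepping-up technique}

Let $U=\{0,\ldots,D-1\}$ and $V=\{0,\ldots,2^D-1\}$. Given distinct $u,v\in V$, let $\delta(u,v)\in U$ be the most significant position at which their binary expansions differ. To a set $S=\{v_1<\cdots<v_r\}\subseteq V$ we attach the sequence $\delta(S)=(\delta_1,\ldots,\delta_{r-1})$, where $\delta_i=\delta(v_i,v_{i+1})$.

We call $S$ \emph{increasing}, \emph{decreasing} or \emph{monotone} if $\delta(S)$ is. Sets of size at most two are both increasing and decreasing. An entry $\delta_i$ with $1<i<r-1$ is a \emph{local minimum} if it is smaller than both of its neighbors, and a \emph{local maximum} if it is larger than both. The first three properties below are standard (see \cite{GRS}).

\medskip
\textbf{Property I.} Consecutive entries of $\delta(S)$ are distinct.

\medskip
\textbf{Property II.} If $r\ge2$, then $\delta(v_1,v_r)=\max_i\delta_i$, and exactly one index $j$ attains the maximum.

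\medskip
With $A=\{v_1,\ldots,v_j\}$ and $B=\{v_{j+1},\ldots,v_r\}$, we say that $S$ \emph{splits as $(A,B)$ at $\delta_j$}. Then $\delta(u,v)=\delta_j$ whenever $u\in A$ and $v\in B$, and all pairs inside $A$ or inside $B$ have smaller $\delta$-value.

\medskip
\textbf{Property III.} Suppose that $S$ is monotone and $2\le m\le|S|$. The sequences $\delta(T)$, where $T$ runs over the $m$-subsets of $S$, are exactly the subsequences of $\delta(S)$ of length $m-1$.

\medskip
Let $a(S)$ be the largest size of an increasing subset of $S$, and let $b(S)$ be the largest size of a decreasing subset. The next property is an Erd\H{o}s--Szekeres type estimate, used in this setting by Lin and Niu \cite{LN}.

\medskip
\textbf{Property IV.} If $S$ splits as $(A,B)$, then $a(A)<a(S)$ and $b(B)<b(S)$. Consequently, a nonempty set $S$ with $a(S)\le a$ and $b(S)\le b$ has at most $\binom{a+b-2}{a-1}$ vertices.

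\medskip
Indeed, an increasing subset of $A$ stays increasing when a vertex of $B$ is added, and a decreasing subset of $B$ stays decreasing when a vertex of $A$ is added. The bound follows by induction from Pascal's identity.

\section{The upper bounds for $f^{(4)}_{5,s}(N)$ and $f^{(4)}_{6,s}(N)$}

We step up from two kinds of $3$-graphs. The first comes from the pair colorings of \cite{CFS1,DM}. Given $\phi:\binom U2\to[q]$, let $G_\phi$ be the $3$-graph on $U$ in which $x>y>z$ form an edge if and only if $\phi(x,y)\ne\phi(x,z)$. The following lemma is essentially due to Dudek and Mubayi \cite{DM}.

\begin{lemma}\label{phi}
For each fixed $q\ge2$ there is $\phi:\binom U2\to[q]$ with $\alpha_{q+1}(G_\phi)=O(\log D)$.
\end{lemma}

\begin{proof}
Choose $\phi$ uniformly at random. A set $\{x_1<\cdots<x_{q+1}\}$ is a clique of $G_\phi$ if $\phi(x_i,x_j)=i$ for all $i<j$, which has probability $p=q^{-\binom{q+1}2}$. For large $n$, a greedy choice gives $\Omega(n^2)$ subsets of size $q+1$ in any $n$-set, no two of which share a pair. The corresponding events are independent. Hence the expected number of $n$-sets spanning no $K^{(3)}_{q+1}$ is at most $D^n(1-p)^{\Omega(n^2)}$. This is less than $1$ when $n$ is a large enough multiple of $\log D$.
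\end{proof}

The second kind is supplied by a theorem of Lin and Niu.

\begin{lemma}[{\cite[Theorem 1.3]{LN}}]\label{LN}
For each fixed $t\ge4$ and all large $D$, there is a $K_t^{(3)}$-free $3$-graph $G$ on $D$ vertices with $\alpha_{t-1}(G)=O(\log D/\log\log D)$.
\end{lemma}

Fix $t\in\{5,6\}$. We choose an integer $q$, a coloring $\phi:\binom U2\to[q]$ and a $3$-graph $G$ on $U$ in one of two ways, corresponding to the two parts of Theorem~\ref{main}.
\begin{enumerate}
\item[\textbf{(A)}] Let $q=t-2$, take $\phi$ from Lemma~\ref{phi}, and let $G=G_\phi$.
\item[\textbf{(B)}] Let $q=1$, so that $\phi$ is constant, and take $G$ from Lemma~\ref{LN}.
\end{enumerate}
In both cases we define a $4$-graph $H$ on $V$. Its edges are the $4$-sets $e$ whose sequence $\delta(e)=(\delta_1,\delta_2,\delta_3)$ satisfies one of these conditions:
\begin{enumerate}
\item[\textbf{(i)}] $\delta(e)$ is monotone and $\{\delta_1,\delta_2,\delta_3\}\in E(G)$;
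\item[\textbf{(ii)}] $\delta_1>\delta_2<\delta_3$ and $\phi(x,y)=\phi(x,\delta_2)$, where $x=\max\{\delta_1,\delta_3\}$ and $y=\min\{\delta_1,\delta_3\}$;
\item[\textbf{(iii)}] $\delta_1<\delta_2>\delta_3$.
\end{enumerate}
In \textbf{(ii)} we have $x\ne y$ by Property II. All three rules are unchanged when the order of $V$ is reversed.

Rule \textbf{(iii)}, and the idea of building a $K_5^{(4)}$ from local maxima and local minima, are from \cite{DHLW1}. Our rule \textbf{(ii)} is different. Under choice \textbf{(A)}, rules \textbf{(i)} and \textbf{(ii)} compare the same two colors and make opposite demands on them, which keeps cliques small. On the other hand, \textbf{(ii)} asks only for a repeated color, so the pigeonhole principle produces edges of this type.

\subsection{$H$ is $K_s^{(4)}$-free}

\begin{lemma}\label{clique}
Every clique of $H$ has at most $2(q^2+q+1)$ vertices under choice {\rm\textbf{(A)}}, and at most $\binom{2t-2}{t-1}$ vertices under choice {\rm\textbf{(B)}}.
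\end{lemma}

\begin{proof}
Let $P$ be a clique with at least two vertices. Under choice \textbf{(B)}, a monotone subset of $P$ of size $t+1$ would give a $K_t^{(3)}$ in $G$, by Property III and \textbf{(i)}. Thus $a(P),b(P)\le t$, and Property IV applies.

Now consider choice \textbf{(A)}, and let $P$ split as $(A,B)$ at $x$. By symmetry, it is enough to prove that $|A|\le q^2+q+1$. Any vertices $u<v<w$ of $A$, together with a vertex of $B$, form an edge with sequence $(\delta(u,v),\delta(v,w),x)$, whose largest entry is $x$. Hence \textbf{(i)} and \textbf{(ii)} give
\begin{equation}\label{iff}
\phi(x,\delta(u,v))=\phi(x,\delta(v,w))\quad\Longleftrightarrow\quad\delta(u,v)>\delta(v,w).
\end{equation}
Put $A_0=A$. As long as $|A_{i-1}|\ge2$, let $A_{i-1}$ split as $(A_i,B_i)$ at $p_i$. The process ends with a single vertex $A_m$, and $|A|=1+|B_1|+\cdots+|B_m|$.

We first bound $m$. For $i<j$, choose $u\in A_j$, $v\in B_j$ and $w\in B_i$. Then $\delta(u,v)=p_j<p_i=\delta(v,w)$, so $\phi(x,p_j)\ne\phi(x,p_i)$ by \eqref{iff}. It follows that $m\le q$.

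Next fix $i$ and a vertex $u\in A_i$. For $v<w$ in $B_i$ we have $\delta(u,v)=p_i>\delta(v,w)$, so $\phi(x,\delta(v,w))=\phi(x,p_i)$ by \eqref{iff}. This color is the same for all pairs in $B_i$. A second application of \eqref{iff} therefore shows that every triple in $B_i$ is decreasing. So $\{u\}\cup B_i$ is a decreasing clique whose sequence starts with $p_i$. By Property III and \textbf{(i)}, the colors $\phi(p_i,y)$ are distinct as $y$ runs over the entries of $\delta(B_i)$. Hence $|B_i|\le q+1$, and $|A|\le1+q(q+1)$.
\end{proof}

\subsection{$\alpha_5(H)=O(n)$ and $\alpha_6(H)=O(n^{q+1})$}

Put $n=\alpha_{t-1}(G)+1$, and let $Q\subseteq V$ span no $K_t^{(4)}$. Then
\begin{equation}\label{ab}
a(Q)\le n\quad\text{and}\quad b(Q)\le n.
\end{equation}
Indeed, a monotone set of size $n+1$ has $n$ distinct $\delta$-values, and some $t-1$ of them form a clique of $G$. By Property III and \textbf{(i)}, these values come from $t$ vertices that form a clique of $H$.

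The next lemma finds cliques that use no edges of type \textbf{(i)}.

\begin{lemma}\label{split}
Let $S\subseteq V$ split as $(A,B)$.
\begin{enumerate}
\item[\rm(a)] If $|A|,|B|\ge2$ and $\max\{b(A),a(B)\}\ge q+2$, then $S$ spans a $K_5^{(4)}$.
\item[\rm(b)] If $\min\{b(A),a(B)\}\ge q+2$, then $S$ spans a $K_6^{(4)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the split be at $x$, and suppose that $b(A)\ge q+2$. A decreasing subset of $A$ of size $q+2$ has $q+1$ distinct $\delta$-values. Two of them, say $y>z$, satisfy $\phi(x,y)=\phi(x,z)$. Property III gives a triple $T_A\subseteq A$ with $\delta(T_A)=(y,z)$. For every $v\in B$, the set $T_A\cup\{v\}$ has sequence $(y,z,x)$, so it is an edge by \textbf{(ii)}. Symmetrically, if $a(B)\ge q+2$, then some triple $T_B\subseteq B$ forms an edge with every vertex of $A$.

Moreover, two vertices of $A$ and two vertices of $B$ always form an edge, by \textbf{(iii)}. For (a), take whichever of $T_A$ and $T_B$ exists, together with two vertices of the other part. For (b), take $T_A\cup T_B$.
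\end{proof}

\begin{lemma}\label{alpha}
If $t=5$, then $|Q|\le4\binom{2q}{q}n$. If $t=6$, then $|Q|\le2n^{q+1}$.
\end{lemma}

\begin{proof}
For nonempty $S\subseteq Q$, write $\sigma(S)=a(S)+b(S)$. We have $\sigma(Q)\le2n$ by \eqref{ab}. If $S$ splits as $(A,B)$, then Property IV gives $\sigma(A),\sigma(B)\le\sigma(S)-1$. Each bound on $|S|$ below is trivial for $|S|=1$ and is proved by induction on $|S|$.

Suppose that $t=5$, and put $c=\binom{2q}q$. We first show that
\begin{equation}\label{thin}
|S|\le c\,\sigma(S)\quad\text{whenever}\quad\min\{a(S),b(S)\}\le q+1.
\end{equation}
By symmetry, assume that $b(S)\le q+1$. If $|A|,|B|\ge2$, then $a(B)\le q+1$ by Lemma~\ref{split}(a). As also $b(B)\le q+1$, Property IV gives $|B|\le c$. So in every case one of the two parts has at most $c$ vertices. By induction the other has at most $c(\sigma(S)-1)$, and \eqref{thin} follows.

We deduce that $|S|\le2c\,\sigma(S)$ for every nonempty $S\subseteq Q$. If one part is a single vertex, this follows by induction. Otherwise, Lemma~\ref{split}(a) gives $b(A),a(B)\le q+1$, so \eqref{thin} applies to both parts. Taking $S=Q$ proves the first assertion.

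Now suppose that $t=6$. By Lemma~\ref{split}(b), either $b(A)\le q+1$ or $a(B)\le q+1$. By \eqref{ab} and Property IV, one of the parts therefore has at most $\binom{n+q-1}{q}\le n^q$ vertices. Induction applied to the other part gives $|S|\le n^q\sigma(S)$. Hence $|Q|\le2n^{q+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $D=\lceil\log N\rceil$ and restrict $H$ to any $N$ vertices. We apply Lemmas~\ref{clique} and~\ref{alpha}.

Under choice \textbf{(A)} we have $n=O(\ell)$. For $t=5$ we have $q=3$, so cliques have at most $26$ vertices and $\alpha_5(H)=O(\ell)$. For $t=6$ we have $q=4$, so cliques have at most $42$ vertices and $\alpha_6(H)=O(\ell^5)$. This proves (a).

Under choice \textbf{(B)} we have $q=1$ and $n=O(\ell/\log\ell)$. For $t=5$, cliques have at most $\binom84=70$ vertices and $\alpha_5(H)\le8n$. For $t=6$, cliques have at most $\binom{10}5=252$ vertices and $\alpha_6(H)\le2n^2$. This proves (b).
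\end{proof}

\noindent\emph{Remark.} No construction of this kind can reach $t=7$. Let $H'$ be a $K_s^{(4)}$-free $4$-graph on $V$ in which $\delta(e)$ determines whether $e$ is an edge, and put $N=2^D$. Let $G'$ consist of the triples of $U$ that are the $\delta$-values of a monotone edge. By Ramsey's theorem and Property III, the clique number of $G'$ is bounded in terms of $s$. So \eqref{lower} gives an independent set $I$ of $G'$ of size $(\log D)^{\Omega(1)}$. The $2^{|I|}$ vertices whose binary digits vanish outside $I$ span no monotone edge. By Property IV, a clique among them has at most $\binom42=6$ vertices. Thus $\alpha_7(H')\ge2^{(\log\log N)^{\Omega(1)}}$.

\section{The upper bounds for $k\ge5$}

Theorem~\ref{step} comes from iterating the following lemma. As in the Ramsey constructions of Mubayi and Suk \cite{MS2} and of Du, Hu, Liu and Wang \cite{DHLW3}, the loss is only a constant factor because the sets to be bounded have boundedly many local extrema.

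\begin{lemma}\label{up}
Let $k\ge5$, $t\in\{k+1,k+2\}$ and $\omega\ge k+2$. Let $G$ be a $(k-1)$-graph on $U$ with no clique on more than $\omega$ vertices. Then there is a $k$-graph $F$ on $V$ with $\alpha_t(F)\le4^{k+1}\alpha_{t-1}(G)$ and with no clique on more than $\omega'$ vertices, where
\[
\omega'=\begin{cases}4\omega&\text{if }k=5,\\ 2\omega+1&\text{if }k=6,\\ \omega+1&\text{if }k\ge7.\end{cases}
\]
\end{lemma}

To define $F$, call $S\subseteq V$ an \emph{increasing ladder} if it is a union of consecutive nonempty blocks $X_1<\cdots<X_m$ with $|X_1|=1$, such that for each $i\ge2$ we have $|X_i|\le2$ and $X_1\cup\cdots\cup X_i$ splits as $(X_1\cup\cdots\cup X_{i-1},X_i)$. The blocks are determined by $S$. Those of size two are its \emph{rungs}. A \emph{decreasing ladder} is defined in the same way with the order of $V$ reversed. We use three facts about increasing ladders, together with their mirror images.
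\begin{enumerate}
\item[\textbf{(L1)}] A nonempty subset $T$ of an increasing ladder $S$ is an increasing ladder. Its rungs are the rungs of $S$ that lie in $T$ and are preceded by a vertex of $T$. In particular, deleting a vertex destroys at most one rung.
\item[\textbf{(L2)}] A nonempty set is an increasing ladder if and only if none of its $4$-subsets splits into parts of sizes $(1,3)$.
\item[\textbf{(L3)}] An increasing ladder has no rungs if and only if it is an increasing set. Choosing one vertex from each block of an increasing ladder gives an increasing set.
\end{enumerate}
To verify these, observe that a subset meeting at least two blocks splits into its intersection with the last block it meets and everything before it. This gives \textbf{(L1)}, \textbf{(L3)} and the forward direction of \textbf{(L2)}. For the converse in \textbf{(L2)}, split the set repeatedly, always passing to the first part. A second part with three or more vertices would give a $4$-subset with sizes $(1,3)$.

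A set with at least five vertices cannot be a ladder of both kinds, since one part of its split has size at least three. We let a $k$-set $e\subseteq V$ be an edge of $F$ in the following two cases:
\begin{enumerate}
\item[\textbf{(I)}] $e$ is monotone and the entries of $\delta(e)$ form an edge of $G$;
\item[\textbf{(II)}] $e$ is an increasing or decreasing ladder with at least $\lfloor(k-3)/2\rfloor$ rungs.
\end{enumerate}
Every edge of $F$ is a ladder. As $k\ge5$, no monotone set satisfies \textbf{(II)}.

\subsection{$F$ is $K_{\omega'+1}^{(k)}$-free}

By Property III and \textbf{(I)}, a monotone clique of $F$ has at most $\omega+1$ vertices. By \textbf{(L3)}, a clique that is a ladder then has at most $\omega+1$ blocks, and hence at most $2\omega+1$ vertices.

Let $P$ be any clique with $|P|\ge k$, and let it split as $(A,B)$. Each nonempty subset of $P$ of size at most $k$ lies in an edge, so it is a ladder. We claim that $A\cup\{v\}$ is an increasing ladder for every $v\in B$. Otherwise, by \textbf{(L2)}, it has a $4$-subset $T$ that splits with sizes $(1,3)$. Its $4$-subsets containing $v$ split with sizes $(3,1)$, so $T\subseteq A$. But then the $5$-set $T\cup\{v\}$ is a ladder of neither kind, which is impossible. This proves the claim. Hence $|A|\le2\omega$, and symmetrically $|B|\le2\omega$. This settles the case $k=5$.

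Suppose that $k\ge6$. Three vertices of $A$ and three of $B$ would form a $6$-set that is not a ladder. So we may assume by symmetry that $|B|\le2$. Since $A$ is an increasing ladder, so is $P$. Thus $|P|\le2\omega+1$, which settles the case $k=6$.

Finally, let $k\ge7$. If $P$ has no rung, then it is monotone and $|P|\le\omega+1$. If $P$ has a rung, we show that $|P|\le k+3\le\omega+1$. Otherwise, choose a $(k+4)$-subset of $P$ containing the first vertex and a rung. It has at most $\lfloor(k+3)/2\rfloor$ rungs. Delete four vertices from it, one at a time, as follows. If at least two rungs remain, delete a vertex of a rung. If only one remains, delete a vertex that is neither in that rung nor the first vertex. By \textbf{(L1)}, the resulting $k$-set has at least one rung and at most
\[
\max\{1,\lfloor(k+3)/2\rfloor-4\}<\lfloor(k-3)/2\rfloor
\]
rungs. It satisfies neither \textbf{(I)} nor \textbf{(II)}, although it lies in the clique $P$. This contradiction proves the clique bound in Lemma~\ref{up}.

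\subsection{$\alpha_t(F)\le4^{k+1}\alpha_{t-1}(G)$}

Let $Q=\{v_1<\cdots<v_m\}$ span no $K_t^{(k)}$. We claim that $\delta(Q)$ has fewer than $4^k$ local minima.

Suppose otherwise, and associate the pair $Y_i=\{v_i,v_{i+1}\}$ with each local minimum $\delta_i$. These pairs are disjoint. If $i<j$ index two local minima, then by Property II all $u\in Y_i$ and $v\in Y_j$ satisfy
\begin{equation}\label{pairs}
\delta(u,v)=\max\{\delta_{i+1},\ldots,\delta_{j-1}\}>\max\{\delta_i,\delta_j\}.
\end{equation}
Since $4^k>\binom{2k}k$, Property IV gives $k+2$ of these pairs whose first vertices form a monotone set. By symmetry, assume that it is increasing. By \eqref{pairs}, the union of the chosen pairs is an increasing ladder in which every chosen pair except the first is a rung.

The last $k+2$ vertices of this union form an increasing ladder $T$ with $\lfloor(k+1)/2\rfloor$ rungs. By \textbf{(L1)}, every $k$-subset of $T$ has at least $\lfloor(k+1)/2\rfloor-2=\lfloor(k-3)/2\rfloor$ rungs, so it is an edge by \textbf{(II)}. Thus $T$ is a clique on $k+2\ge t$ vertices, a contradiction. This proves the claim.

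By Property I, local minima and local maxima alternate. So $\delta(Q)$ is covered by at most $2\cdot4^k$ monotone intervals. By Property III and \textbf{(I)}, the entries of such an interval span no $K_{t-1}^{(k-1)}$ in $G$. Each interval therefore has at most $\alpha_{t-1}(G)$ entries, and
\[
m\le2\cdot4^k\alpha_{t-1}(G)+1\le4^{k+1}\alpha_{t-1}(G).
\]
The proof of Lemma~\ref{up} is complete.

\begin{proof}[Proof of Theorem~\ref{step}]
Start with a $K_s^{(4)}$-free $4$-graph on $\lceil\log_{(k-4)}N\rceil$ vertices that minimizes $\alpha_t$. Apply Lemma~\ref{up} in uniformities $5,\ldots,k$. The successive clique bounds are
\[
\omega_4=s-1,\qquad\omega_5=4(s-1),\qquad\omega_j=8(s-1)+j-5\quad(j\ge6).
\]
Since $s\ge8$, the hypothesis $\omega_{j-1}\ge j+2$ holds at every step. We obtain a $k$-graph on at least $N$ vertices with no clique of size $\omega_k+1\le k+8s-12$. Its value of $\alpha_{k+t-4}$ is at most $\prod_{j=5}^k4^{j+1}$ times the initial value of $\alpha_t$. Restricting it to $N$ vertices proves the theorem.
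\end{proof}

\section*{Declaration on the use of AI}
The arguments and the text of this paper were produced by an AI system.

\end{document}
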